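# Points of algebraic spaces over arbitrary topological rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorscheid and Salgado defined a "fine" topology on $X(R)$ for every topological ring $R$, and proved that it is Weil's topology when $R$ is the adèle ring of a global field. We extend their theorem to all restricted products of arbitrary topological rings, and to algebraic spaces. The main step is that every quasi-compact quasi-separated algebraic space has one affine cover that describes the neighbourhoods in $X(R)$ for all $R$ simultaneously. We determine exactly when the fine topology respects fibre products, open immersions and open covers. We prove that, for Hausdorff $R$, proper morphisms induce proper maps if and only if $\mathbb P^1(R)$ is compact, and we classify the locally compact rings with this property. This settles the closing question of Lorscheid and Salgado.

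## 1. Introduction

Rings are commutative and unital. Fix a ring $k$. A *space* is a quasi-compact quasi-separated (qcqs) algebraic space over $k$. A *topological $k$-algebra* is a $k$-algebra $R$ with a ring topology, not necessarily Hausdorff. "Compact" and "locally compact" include Hausdorff. We say that $R$ has *open unit group* if $R^\times$ is open in $R$ and inversion is continuous on it.

For $T=\operatorname{Spec}A$, give $T(R)\subset R^A$ the subspace topology. In the *fine topology* of [LS], a set $W\subset X(R)$ is open if its preimage in $T(R)$ is open for every morphism $T\to X$ with $T$ affine. All sets of points carry this topology.

### Previously known results

The main theorem of [LS] identifies the fine topology, for schemes of finite type, with the classical topology over local Hausdorff rings with open unit group, and with Weil's topology over the adèles of a global field [LS, Cor. 5.3, Thm. 7.3]. The authors credit the adelic proof to Conrad. They treat open immersions when $R$ is local. They obtain local compactness under the following axiom.

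> **(F6)** For every finite affine open cover $X=\bigcup X_i$ of a scheme, the map $(\coprod X_i)(R)\to X(R)$ is open and surjective.

Conrad [C] treats affine schemes over any topological ring, and adelic points of separated algebraic spaces. Christensen [Ch] and Gille and Moret-Bailly [GM] topologize points over products of *local* rings, and [GM] covers restricted products of valued fields. In these works the product formula is the definition of the topology. Christensen also treats stacks, which we do not.

Lorscheid [L] relates properness to compactness over local fields. Taams [T] does so over the adèles and for certain local rings and fields.

For arbitrary rings there are two results on the underlying sets. Bhatt [B] proved that $X(\prod R_i)=\prod X(R_i)$. Bhatt and Poonen [BP, Thm. 2.4, Rem. 2.6] deduced that a finitely presented $X$ receives a morphism from a finitely presented affine scheme that is surjective on $R$-points for all $R$. If $X$ has an ample family of line bundles, the Jouanolou–Thomason trick already gives such a morphism.

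### New results

A map $q$ is *open at* $u$ if it sends neighbourhoods of $u$ to neighbourhoods of $q(u)$. Our first theorem is a topological strengthening of the theorem of Bhatt and Poonen.

**Theorem A.** *For every space $X$ there are morphisms $U'\to U\to X$, with $U'$ and $U$ affine schemes of finite presentation over $X$, such that for every topological $k$-algebra $R$:*

1. *$U'(R)\to X(R)$ is surjective;*
2. *$U(R)\to X(R)$ is open at every point coming from $U'(R)$.*

It gives the following extension of the main theorem of [LS]. The rings need not be local or Hausdorff, and nothing is assumed about their units.

**Theorem B.** *Let $X$ be a space and $(R_i)_{i\in I}$ any family of topological $k$-algebras.*

1. *The map $X(\prod R_i)\to\prod X(R_i)$ is a homeomorphism.*
2. *Let $O_i\subset R_i$ be open subalgebras, and let $R=\prod'(R_i,O_i)$ be the restricted product. If $X$ is finitely presented, then as topological spaces*
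$$X(R)=\varinjlim_{\Sigma\subset I\text{ finite}}\ \prod_{i\in \Sigma}X(R_i)\times\prod_{i\notin \Sigma}X(O_i).$$
*If $X$ is also separated, this is the restricted product of the $X(R_i)$ with respect to the open subspaces $X(O_i)$.*

Next we determine when the axioms of [LS] hold. Let $\mathrm{Um}_n(R)\subset R^n$ be the subspace of vectors whose entries generate the unit ideal.

**Theorem C.** *Let $R$ be a topological $k$-algebra.*

1. *For spaces $X\to Z\leftarrow Y$ with $Z$ separated, $(X\times_ZY)(R)\to X(R)\times_{Z(R)}Y(R)$ is a homeomorphism. Closed immersions induce embeddings. If $R$ is Hausdorff, these embeddings are closed, and $X(R)$ is Hausdorff for separated $X$. If $R$ is locally compact and $X$ is of finite type, each point of $X(R)$ has a basis of quasi-compact neighbourhoods.*
2. *The following are equivalent:*
   - *(a) $X\mapsto X(R)$ preserves all fibre products of qcqs $k$-schemes;*
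   - *(b) every immersion of spaces induces an embedding;*
   - *(c) for every $n$, the first projection $\{(a,b)\in R^n\times R^n:a\cdot b=1\}\to \mathrm{Um}_n(R)$ is open.*
3. *All open immersions induce open embeddings if and only if $R$ has open unit group.*
4. *Axiom (F6) holds if and only if the map $\{e\in R:e^2=e\}\times\mathbb G_m(R)\to R$, $(e,u)\mapsto e+u$, is open and surjective.*

This removes locality from [LS, Prop. 4.2] and removes (F6) from [LS, Lemma 8.1]. The statement on closed immersions of schemes over Hausdorff rings is in [LS, Prop. 3.1]. Proposition 2.1 of [LS] asserts that all fibre products of schemes are always preserved. That is false (Remark 5.2), and parts 1 and 2 replace it.

**Theorem D.** *Let $R$ be a Hausdorff topological $k$-algebra. Then $\mathbb P^1(R)$ is compact if and only if every proper morphism of spaces $X\to Y$ induces a proper map $X(R)\to Y(R)$.*

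Here $R$ need not be locally compact. By Theorem B, any product of local fields is an example.

**Theorem E.** *A locally compact ring $R$ has $\mathbb P^1(R)$ compact if and only if*
$$R\cong \mathbb R^r\times\mathbb C^s\times P\times{\prod_{i\in I}}'(F_i,\mathcal O_{F_i})$$
*as a topological ring. Here $r,s$ are finite, $P$ is a compact ring, $I$ is any set, and each $F_i$ is a non-archimedean local field with ring of integers $\mathcal O_{F_i}$.*

The closing question of [LS] concerns a locally compact, non-compact $k$-algebra $R$ that satisfies (F6) and has $\mathbb P^1(R)$ compact. It asks whether $X$ is proper exactly when $X(S)$ is compact for all continuous homomorphisms $R\to S$ to locally compact rings satisfying (F6).

**Corollary F.** *The answer is negative for every such $R$, already for $X=\mathbb P^1$. If $k$ is a field and $X$ is a separated scheme of finite type, the answer becomes positive when one restricts to those $S$ with $\mathbb P^1(S)$ compact.*

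## 2. Quoted results

We use the following facts about a space $X$.

**(Q1)** $X(\prod A_i)=\prod X(A_i)$ for every family of $k$-algebras [B, Thm. 1.3].

**(Q2)** If $A\to B$ is surjective and $B'\to B$ is arbitrary, then $X(A\times_BB')=X(A)\times_{X(B)}X(B')$ [TT1, Thm. 4.2.1]. For schemes this is due to Ferrand.

**(Q3)** There is an affine morphism from $X$ to an algebraic space of finite presentation over $\mathbb Z$ [CLO, Thm. 1.2.2].

**(Q4)** A proper morphism of spaces is a closed immersion followed by a proper morphism of finite presentation [St, *Limits of Algebraic Spaces*, "Approximating proper morphisms"].

**(Q5)** If $Z$ is an algebraic space proper over a valuation ring $V$, then $Z(V)=Z(\operatorname{Frac}V)$ [St, Tag 0A40].

Facts (Q1) and (Q2) over $k$ follow from the versions over $\mathbb Z$, applied to $X$ and to $\operatorname{Spec}k$. We also use that finitely presented spaces commute with filtered colimits of algebras.

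The fine topology is functorial in $X$ and $R$, and agrees with the given topology on affine schemes. The formal proofs in [LS, §1] apply to algebraic spaces.

For affine schemes, continuity of the ring operations gives $(T\times T')(R)=T(R)\times T'(R)$ topologically. It also gives $T(R)=T_{k'}(R)$ for $k\to k'\to R$. From the latter and the definition, $X(R)=X_{k'}(R)$ topologically for all $X$. So we may change the base ring freely.

## 3. Proof of Theorem A

Let $p:U\to X$ be a morphism and $B$ a $k$-algebra. Call $u\in U(B)$ *versal* if the following holds. For every surjection of $k$-algebras $A\to B$ and every $\xi\in X(A)$ lifting $p(u)$, some point of $U(A)$ lifts $u$ and maps to $\xi$. The kernel of $A\to B$ is arbitrary.

**Proposition 3.1.** *There is a sequence $U_1\to U_2\to\cdots$ of affine schemes of finite presentation over $X$ such that, for every $k$-algebra $B$, the map $U_1(B)\to X(B)$ is surjective and every point in the image of $U_n(B)\to U_{n+1}(B)$ is versal.*

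*Proof.* Let $X\to X_0$ be as in (Q3). Pulling back such a sequence for $X_0$ gives one for $X$. So assume that $k=\mathbb Z$ and $X$ is finitely presented.

The construction of $U_1$ is that of [BP]. Take representatives $(A_j,\xi_j)$ for all pairs consisting of a finitely generated ring and a point of $X$ over it. By (Q1) they define a point of $X(\prod A_j)$. It descends to a finitely generated subring, whose spectrum we call $U_1$. Every point of $X$ descends to a finitely generated ring, and hence lifts to $U_1$.

Suppose $p_n:U_n\to X$ has been constructed. A *problem* consists of a surjection $A\to B$ and points $\xi\in X(A)$, $v\in U_n(B)$ with the same image in $X(B)$. Take representatives $(A_j\to B_j,\xi_j,v_j)$ for all problems with $A_j$ finitely generated. The $v_j$ define a homomorphism $\mathcal O(U_n)\to\prod B_j$. Put
$$D=\Big(\prod A_j\Big)\times_{\prod B_j}\mathcal O(U_n).$$
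By (Q1), the $\xi_j$ define a point of $X(\prod A_j)$, and this point agrees in $X(\prod B_j)$ with $p_n\in X(\mathcal O(U_n))$. Since $\prod A_j\to\prod B_j$ is surjective, (Q2) glues the two to a point of $X(D)$.

This point descends to a finitely generated subring $D_0\subset D$. Put $U_{n+1}=\operatorname{Spec}D_0$. The projection $D_0\to\mathcal O(U_n)$ gives an $X$-morphism $U_n\to U_{n+1}$. The projection $D_0\to A_j$ gives a point of $U_{n+1}(A_j)$ that maps to $\xi_j$ and lifts the image of $v_j$. This solves the $j$-th problem.

Given an arbitrary problem, write $A$ as the union of its finitely generated subrings $A'$, and $B$ as the union of their images $B'$. For large $A'$, the points $\xi$ and $v$ descend to $A'$ and $B'$ and agree in $X(B')$. A solution of the descended problem solves the original one. ∎

**Proposition 3.2.** *Let $p:U\to X$ be a morphism from an affine scheme to a space, and let $R$ be a topological $k$-algebra. Then $U(R)\to X(R)$ is open at every versal point.*

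*Proof.* Call $W\subset X(R)$ a *vicinity* of $x$ if, for every $\alpha:T\to X$ with $T$ affine and every $t\in T(R)$ over $x$, the set $\alpha^{-1}(W)$ is a neighbourhood of $t$. A vicinity of $x$ contains $x$, as one sees by taking $T=\operatorname{Spec}R$. A set is open exactly when it is a vicinity of each of its points.

*Step 1: if $u$ is versal and $N$ is a neighbourhood of $u$, then $p(N)$ is a vicinity of $p(u)$.*

Let $\alpha:T\to X$ and $t\in T(R)$ be given, with $\alpha(t)=p(u)$. Put $A=\mathcal O(T)\otimes_kR$. Each $s\in T(R)$ extends to an $R$-algebra map $\tilde s:A\to R$, which is surjective. Apply versality to $\tilde t$ and to the point $\operatorname{Spec}A\to T\to X$. This gives $\varphi:\mathcal O(U)\to A$ such that the map
$$\sigma:T(R)\to U(R),\qquad \sigma(s)=\tilde s\circ\varphi,$$
satisfies $\sigma(t)=u$ and $p\sigma=\alpha$. The map $\sigma$ is continuous, because $\tilde s(\sum a_i\otimes r_i)=\sum s(a_i)r_i$. Hence $\alpha^{-1}(p(N))$ contains the neighbourhood $\sigma^{-1}(N)$ of $t$.

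*Step 2: every vicinity is a neighbourhood.*

For $W\subset X(R)$, let $W^\circ\subset W$ be the set of points of which $W$ is a vicinity. We show that $W^\circ$ is open, using the maps $p_n:U_n\to X$ of Proposition 3.1.

Let $x\in W^\circ$. Lift it to $U_1(R)$, and let $u_2\in U_2(R)$ and $u_3\in U_3(R)$ be the images of the lift. There is an open neighbourhood $N_3$ of $u_3$ with $p_3(N_3)\subset W$. Let $N_2$ be its preimage in $U_2(R)$.

Every $v\in N_2$ maps to a versal point of $N_3$. By Step 1, $W$ is then a vicinity of $p_2(v)$. Thus $p_2(N_2)\subset W^\circ$. Since $u_2$ is versal, Step 1 also shows that $p_2(N_2)$ is a vicinity of $x$. So $W^\circ$ is a vicinity of each of its points, and is open. ∎

Theorem A follows with $U'=U_1$ and $U=U_2$.

Call a continuous map *almost open* if every point of the target has a preimage at which the map is open. Theorem A shows that $U(R)\to X(R)$ is almost open. An almost open map is a quotient map. Any product of almost open maps is almost open, since it sends basic neighbourhoods of the chosen preimages onto neighbourhoods.

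## 4. Proof of Theorem B

Let $U'\to U\to X$ be as in Theorem A.

(1) Consider
$$\prod U(R_i)=U\Big(\prod R_i\Big)\longrightarrow X\Big(\prod R_i\Big)\longrightarrow\prod X(R_i).$$
The equality is a homeomorphism because $U$ is affine. Both arrows are continuous, and the second is bijective by (Q1). The composite is a product of almost open maps, hence a quotient map. Therefore the second arrow is a homeomorphism.

(2) We first show that $X(O)\to X(R)$ is open for any open subalgebra $O$ of any topological $k$-algebra $R$. Since $U$ is of finite type, $U(O)$ is an open subspace of $U(R)$. Let $N\subset X(O)$ be open and let $x\in N$. Lift $x$ to $U'(O)$, with image $u\in U(O)$. The preimage of $N$ in $U(O)$ is a neighbourhood of $u$ in $U(R)$. By Theorem A, its image in $X(R)$ is a neighbourhood of the image of $x$. This proves openness.

If $X$ is separated, $X(O)\to X(R)$ is also injective. Indeed, the equalizer of two points with the same image is defined by an ideal of $O$ that vanishes in $R$.

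The restricted product $R$ is the filtered union of the open subalgebras
$$R_\Sigma=\prod_{i\in\Sigma}R_i\times\prod_{i\notin\Sigma}O_i.$$
Thus $X(R)=\varinjlim X(R_\Sigma)$ as sets. The maps $X(R_\Sigma)\to X(R)$ are continuous and open, so $X(R)$ has the colimit topology. Now apply (1) to each $R_\Sigma$. ∎

The adelic theorem of [LS] is the case where $k$ is a ring of $S$-integers of a global field and the $R_i$ are the completions.

## 5. Convergent nets and the proof of Theorem C

For a directed set $\Lambda$, define the $k$-algebra
$$C_\Lambda=\{((r_\lambda),r_\infty)\in R^\Lambda\times R:\ r_\lambda\to r_\infty\}.$$
A point $\xi\in X(C_\Lambda)$ has values $\xi_\lambda,\xi_\infty\in X(R)$. We have $\xi_\lambda\to\xi_\infty$, because the evaluation maps converge in $(\operatorname{Spec}C_\Lambda)(R)$.

Call a convergent net, together with its specified limit, *algebraic* if it arises in this way. For affine $X$, every convergent net is algebraic. A subnet is given by a monotone cofinal map $\Lambda'\to\Lambda$, and this induces $C_\Lambda\to C_{\Lambda'}$.

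**Lemma 5.1.**

1. *If a map $q$ is open at $u$ and $y_\lambda\to q(u)$, then some subnet of $(y_\lambda)$ lifts to a net converging to $u$.*
2. *Let $X$ be a space. Given any family of convergent nets in $X(R)$ indexed by $\Lambda$, a single subnet $\Lambda'\to\Lambda$ makes all of them algebraic.*

*Proof.* (1) Let $\Lambda'$ consist of the pairs $(\lambda,N)$ with $N$ a neighbourhood of $u$ and $y_\lambda\in q(N)$. Order it by increasing $\lambda$ and shrinking $N$. It is directed and cofinal because each $q(N)$ is a neighbourhood of $q(u)$. For each pair, choose a lift of $y_\lambda$ in $N$.

(2) If the family is indexed by $J$, apply (1) to the almost open map $U(R)^J\to X(R)^J$. ∎

To prove that a continuous injection $i$ is an embedding, it suffices to show that whenever $i(y_\lambda)\to i(y)$, some subnet of $(y_\lambda)$ converges to $y$.

**Proof of C(1).** Take $U\to X$ and $V\to Y$ from Theorem A. The composite
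$$U(R)\times V(R)=(U\times V)(R)\to(X\times Y)(R)\to X(R)\times Y(R)$$
is almost open. So the last map, a continuous bijection, is a homeomorphism.

Let $Y\to X$ be a closed immersion, and suppose that $y_\lambda\to y$ in $X(R)$ with all these points in $Y(R)$. On a subnet, the convergence is given by some $\xi\in X(C_\Lambda)$. The ideal of $\xi^{-1}(Y)$ is killed by all evaluations, so it is zero. Thus $\xi\in Y(C_\Lambda)$, and the subnet converges to $y$ in $Y(R)$. Hence $Y(R)\to X(R)$ is an embedding.

If $R$ is Hausdorff, the image is closed, since its preimage in $T(R)$ is the zero set of an ideal for each affine $T$. The assertions about fibre products and Hausdorffness follow by applying this to the closed immersions $X\times_ZY\to X\times Y$ and $X\to X\times X$.

If $R$ is locally compact and $X$ is of finite type, then $U(R)$ is closed in some $R^n$. Given $x\in X(R)$, take a preimage $u$ at which $U(R)\to X(R)$ is open. The images of the compact neighbourhoods of $u$ form the required basis. ∎

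**Proof of C(2).** (b)⇒(a). For schemes, $X\times_ZY\to X\times Y$ is an immersion, so this follows from C(1).

(a)⇒(c). Let $Y=\mathbb A^n\setminus\{0\}$, and let $Z$ be two copies of $\mathbb A^n$ glued along $Y$. Then $Y=\mathbb A^n\times_Z\mathbb A^n$, so (a) gives $Y(R)=\mathrm{Um}_n(R)$ topologically.

By Proposition 3.2, it suffices to show that every $R$-point $(a,b)$ of the affine scheme $\{a\cdot b=1\}$ is versal over $Y$. Let $A\to R$ be surjective, and let $\tilde a\in A^n$ be a unimodular lift of $a$. Choose $c$ with $\tilde a\cdot c=1$, and any lift $\tilde b$ of $b$. Then $\tilde b+(1-\tilde a\cdot\tilde b)c$ lifts $b$ and has dot product $1$ with $\tilde a$.

(c)⇒(b). By C(1), it suffices to treat a quasi-compact open subspace $Y\subset X$. Suppose that $y_\lambda\to y$ in $X(R)$ with all these points in $Y(R)$. Pass to a subnet given by $\xi\in X(C_\Lambda)$.

The quasi-compact open set $\xi^{-1}(Y)$ is the complement of $V(g_1,\dots,g_n)$ for some $g\in C_\Lambda^n$. We have $g_\lambda\to g_\infty$ in $\mathrm{Um}_n(R)$. By (c) and Lemma 5.1(1), on a further subnet there is $b\in C_{\Lambda'}^n$ with $g\cdot b=1$. Then $\xi$ defines a point of $Y(C_{\Lambda'})$, so this subnet converges to $y$ in $Y(R)$. ∎

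**Proof of C(3).** Necessity follows from $\mathbb G_m\subset\mathbb A^1$.

For sufficiency, assume $k=R$. Let $Y\subset X$ be open, and let $W$ be open in $Y(R)$. Let $T=\operatorname{Spec}A\to X$ be a morphism, and let $t\in T(R)$ map into $W$. Write $T\times_XY=T\setminus V(J)$. Since $t:A\to R$ is surjective and $t(J)$ generates the unit ideal, there is $f\in J$ with $t(f)=1$.

By the hypothesis on $R$, the set $D(f)(R)$ is an open subspace of $T(R)$. It contains $t$, and $D(f)$ maps to $Y$. So the preimage of $W$ is a neighbourhood of $t$ in $T(R)$. Hence $W$ is open in $X(R)$. ∎

For local $R$ with open unit group, this recovers the classical topology on the points of a scheme.

**Proof of C(4).** Call the map in the statement $q$. It is the map in (F6) for the cover $\mathbb A^1=D(t)\cup D(t-1)$. This gives necessity.

Conversely, suppose that $q$ is open and surjective. Let $X=\bigcup X_i$ be a finite affine open cover, and let $\Psi:V=\coprod X_i\to X$.

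A ring $B$ is *clean* if every element is the sum of an idempotent and a unit. We recall an argument from Nicholson's theory [N]. If $x=e+u$, then $1-e\in xB$ and $e\in(1-x)B$. By induction, any relation $\sum x_j=1$ gives orthogonal idempotents $e_j\in x_jB$ with sum $1$. So every open cover of $\operatorname{Spec}B$ is refined by a finite partition into open sets.

It follows that, for clean $B$ and an ideal $I$, compatible points $\xi\in X(B)$ and $v\in V(B/I)$ have a common lift in $V(B)$. Indeed, $v$ partitions $\operatorname{Spec}(B/I)$ into closed sets $Z_i\subset\xi^{-1}(X_i)$. The open sets $\xi^{-1}(X_i)\setminus\bigcup_{j\ne i}Z_j$ cover $\operatorname{Spec}B$, and a partition refining this cover defines the lift. Taking $B=I=R$ shows that $V(R)\to X(R)$ is surjective.

For openness, let $N\subset V(R)$ be open and $v\in N$. Let $T\to X$ be a morphism with $T$ affine, and let $t_\lambda\to t$ in $T(R)$ with $t$ over $\Psi(v)$. It suffices to find a subnet whose image lies in $\Psi(N)$. The net defines a point $\xi\in X(C_\Lambda)$.

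Apply Lemma 5.1(1) to the power $q^J$ with $J=C_\Lambda$, and to the tautological convergent net in $R^J$. We obtain a subnet $\Lambda_1\to\Lambda$ such that every element of $C_\Lambda$ is the sum of an idempotent and a unit in $C_{\Lambda_1}$. Iterating gives a clean ring $B=\varinjlim C_{\Lambda_n}$, which surjects onto $R$ by evaluation at $\infty$.

So $\xi$ and $v$ have a common lift in $V(B)$. Since $\Psi$ is locally of finite presentation, the lift descends to a lift of $\xi$ over some $C_{\Lambda_n}$. Its values converge to $v$, and so eventually lie in $N$. ∎

**Remark 5.2.** Two hypotheses in C(1) cannot be dropped.

*Separatedness of $Z$.* For $n=1$, condition (c) says that inversion is continuous on $R^\times\subset R$. This fails for the adèles. So the fibre product $\mathbb A^1\times_Z\mathbb A^1$, with $Z$ the line with doubled origin, is not preserved.

*Quasi-compactness.* Let $k$ be an infinite discrete field, $R=k^{\mathbb N}$ and $X=\coprod_{n\ge0}\operatorname{Spec}k$. Then $X(R)$ is the set of bounded sequences of non-negative integers. Let $\delta_m$ be the $m$-th unit sequence, choose distinct $c_m\in k$, and put
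$$E=\{(n\delta_m,\ c_m\delta_n):m,n\ge1\}\subset X(R)\times R.$$
Let $X_N\subset X$ be the union of the components $0,\dots,N$. The set $E$ is locally finite in each Hausdorff space $X_N(R)\times R$. Every morphism from an affine scheme to $X$ factors through some $X_N$, so $E$ is closed in $(X\times\mathbb A^1)(R)$. However, $(0,0)\notin E$ lies in the closure of $E$ for the product topology: first choose $n$ large, then $m$.

## 6. Proof of Theorem D

The next lemma belongs to the theory of Prüfer extensions and Prüfer pairs [KZ, TT2]. We include a proof.

**Lemma 6.1.** *Let $B\subset K$ be rings such that, for every $z\in K$, the point $(1:z)$ comes from $\mathbb P^1(B)$. Then $Z(B)\to Z(K)$ is bijective for every algebraic space $Z$ proper and of finite presentation over $B$.*

*Proof.* Fix a prime $\mathfrak p$ of $B$, and put $K_{\mathfrak p}=K\otimes_BB_{\mathfrak p}$. Every point of $\mathbb P^1(B_{\mathfrak p})$ lies in one of the two standard charts. Hence each $z\in K$ either lies in $B_{\mathfrak p}$, or is a unit of $K_{\mathfrak p}$ with inverse in $B_{\mathfrak p}$. The same then holds for each element $z/s$ of $K_{\mathfrak p}$.

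So all non-units of $K_{\mathfrak p}$ lie in $\mathfrak pB_{\mathfrak p}$. In particular, $z$ and $1-z$ cannot both be non-units. Thus $K_{\mathfrak p}$ is local, with maximal ideal $\mathfrak m\subset B_{\mathfrak p}$. The ring $V=B_{\mathfrak p}/\mathfrak m$ is a valuation ring of $\kappa=K_{\mathfrak p}/\mathfrak m$, and $B_{\mathfrak p}=K_{\mathfrak p}\times_\kappa V$. By (Q2) and (Q5),
$$Z(B_{\mathfrak p})=Z(K_{\mathfrak p})\times_{Z(\kappa)}Z(V)=Z(K_{\mathfrak p}).$$

Let $\xi\in Z(K)$. By finite presentation, for each $\mathfrak p$ there are $f\notin\mathfrak p$ and a point of $Z(B_f)$ that agrees with $\xi$ over $K_f$. All the maps $Z(B_g)\to Z(K_g)$ are injective, because $Z$ is separated and $B_g\subset K_g$. So these local points glue to a unique preimage of $\xi$. ∎

*Proof of Theorem D.* The condition on proper morphisms, applied to $\mathbb P^1\to\operatorname{Spec}k$, makes $\mathbb P^1(R)$ quasi-compact. It is Hausdorff by C(1).

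Conversely, let $\mathbb P^1(R)$ be compact and $f:X\to Y$ proper. By (Q4) and C(1), we may assume that $f$ is finitely presented. Let $(x_\lambda)$ be a net in $X(R)$ with $f(x_\lambda)\to y$. By the usual criterion for proper maps, we must find a subnet converging to a point over $y$.

By Lemma 5.1, we may assume that $f(x_\lambda)\to y$ is given by a point of $Y(C_\Lambda)$. Put $Z=X\times_Y\operatorname{Spec}C_\Lambda$, viewed as a space over $C_\Lambda$. By (Q1), the $x_\lambda$ define a point $\xi\in Z(R^\Lambda)$.

We construct subnets $\Lambda=\Lambda_0\leftarrow\Lambda_1\leftarrow\cdots$. Given $\Lambda_n$, put $J=R^{\Lambda_n}$ and consider the net
$$\lambda\longmapsto\big((1:z_\lambda)\big)_{z\in J}\in\mathbb P^1(R)^J.$$
By Tychonoff's theorem it has a convergent subnet. By Lemma 5.1(2), a further subnet $\Lambda_{n+1}$ makes all its components algebraic. So, using (Q1), for each $z\in R^{\Lambda_n}$ the point $(1:z)\in\mathbb P^1(R^{\Lambda_{n+1}})$ comes from $\mathbb P^1(C_{\Lambda_{n+1}})$.

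Since $R$ is Hausdorff, the maps $C_{\Lambda_n}\to R^{\Lambda_n}$ are injective. The rings
$$B=\varinjlim C_{\Lambda_n}\ \subset\ K=\varinjlim R^{\Lambda_n}$$
therefore satisfy the hypothesis of Lemma 6.1. Hence the image of $\xi$ in $Z(K)$ comes from $Z(B)$.

By finite presentation, for some $n$ there is $\zeta\in Z(C_{\Lambda_n})$ that agrees with $\xi$ in $Z(R^{\Lambda_n})$. The subnet of $(x_\lambda)$ indexed by $\Lambda_n$ converges to $\zeta_\infty$, and $f(\zeta_\infty)=y$. ∎

## 7. Proof of Theorem E and Corollary F

In the proof of Theorem E we take $k=\mathbb Z$. Call a Hausdorff topological ring $A$ *projectively compact* if $\mathbb P^1(A)$ is compact. Such a ring has the following properties.

**(P1)** *Its direct factors are projectively compact.* This follows from B(1).

**(P2)** *Every open ideal $\mathfrak a$ has finite index.* The space $\mathbb P^1(A/\mathfrak a)$ is discrete by Theorem A. The image of $\mathbb P^1(A)$ in it is therefore finite, and it contains all points $(1:z)$.

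**(P3)** *Its idempotents form a compact set.* They are the points of the closed subscheme $\{0,\infty\}\cong\operatorname{Spec}\mathbb Z[e]/(e^2-e)$ of $\mathbb P^1$. Apply C(1).

**(P4)** *If $A$ is local with open unit group, its maximal ideal $M$ is compact.* By C(3), both standard charts are open embeddings. The complement of the chart $\{(z:1)\}$ is $\{(1:z):z\in M\}\cong M$.

We use the classical fact that a compact ring is a topological product of local profinite rings [K]. The maximal ideal of a local profinite ring is open and consists of topologically nilpotent elements.

**Lemma 7.1.** *Let $A$ be projectively compact, with a compact open local subring $(O,\mathfrak m)$. Then $A$ is a finite product of compact rings and non-archimedean local fields.*

*Proof.* For idempotents $e,e'$ we have $(e-e')^3=e-e'$. So $e-e'\in\mathfrak m$ forces $e=e'$. The set of idempotents is thus discrete, and finite by (P3). Passing to a factor $eA$, with its subring $eO$, we may assume that $\operatorname{Spec}A$ is connected.

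The group $O^\times$ is open in $A$ and has continuous inversion. Hence $A$ has open unit group, and the standard charts of $\mathbb P^1(A)$ are open embeddings.

We show that $A$ is local. Choose an additively idempotent ultrafilter $\mathcal U$ on the positive integers. It exists by the Ellis–Numakura lemma [HS], and for every sequence $(y_n)$ in a compact space it satisfies
$$\lim_{m\to\mathcal U}\lim_{n\to\mathcal U}y_{m+n}=\lim_{n\to\mathcal U}y_n.$$
For $x\in A$, put $\omega=\lim_{n\to\mathcal U}(1:x^n)\in\mathbb P^1(A)$.

Let $\Gamma\subset(\mathbb P^1)^3$ be defined by $u_1u_2v_3=v_1v_2u_3$, in coordinates $(u_j:v_j)$. By C(1), $\Gamma(A)$ is closed in $\mathbb P^1(A)^3$. It contains all triples $((1:x^m),(1:x^n),(1:x^{m+n}))$. Taking the iterated limit gives $(\omega,\omega,\omega)\in\Gamma(A)$.

So $\omega$ lies on the subscheme $uv(u-v)=0$, which is the disjoint union of three sections. As $\operatorname{Spec}A$ is connected, $\omega$ is $(1:0)$, $(1:1)$ or $(0:1)$. In the first case, $x^n\in\mathfrak m$ for some $n$, so $1-x$ divides the unit $1-x^n$. In the other two cases, some $(1:x^n)$ lies in the chart $\{(z:1)\}$, so $x$ is a unit. Thus $A$ is local.

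By (P4), its maximal ideal $M$ is compact. If $M$ is open, then $A$ is compact by (P2). Otherwise $\mathfrak m\not\subset M$, so $A$ has a unit $\pi$ with $\pi^n\to0$. Since $M$ is compact, $M=\pi^nM$ lies in every neighbourhood of $0$, and so $M=0$. Then $A$ is a non-discrete locally compact field with a compact open subring, that is, a non-archimedean local field. ∎

*Proof of Theorem E.* Compact rings are projectively compact by Theorem A, and local fields are projectively compact. Also $\mathbb P^1(\mathcal O_F)=\mathbb P^1(F)$ for a non-archimedean local field $F$. So Theorem B shows that all the listed rings are projectively compact.

Conversely, let $R$ be locally compact and projectively compact.

*Step 1: the archimedean factor.* Let $R^0$ be the connected component of $0$, and let $R_c$ be the union of the compact additive subgroups. Both are ideals.

A classical duality argument, going back to Kaplansky, gives $R^0R_c=0$. For a compact subgroup $L$ and a character $\chi$ of $R$, the map $r\mapsto\chi(r\,\cdot)|_L$ is continuous from the connected group $R^0$ to the discrete dual of $L$. It is therefore trivial, and characters separate points.

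By the structure theorem for locally compact abelian groups, $R$ has an open subgroup $V\times L$ with $V\cong\mathbb R^n$ and $L$ compact. Hence $R^0+R_c=V+R_c$ is an open ideal. By (P2), there are $m\ge1$ and $w\in V$ with $m\cdot1-w\in R_c$.

Put $v=w/m\in V$ and $c=1-v$. Since $mc$ lies in a compact subgroup, so does $c$. Thus $vc=0$, so $v$ is idempotent and $R^0=vR$. The intersection $R^0\cap R_c$ is killed by both $v$ and $c$, so it is zero. It follows that $R^0=V$.

Hence $vR$ is a finite-dimensional $\mathbb R$-algebra. By (P1) and (P4), the maximal ideals of its local factors are compact vector spaces, and so vanish. Therefore $vR\cong\mathbb R^r\times\mathbb C^s$.

Replacing $R$ by $cR\cong R/R^0$, we may assume that $R$ is totally disconnected and that $1$ lies in a compact subgroup.

*Step 2: a restricted product decomposition.* Choose a compact open subgroup $L$ containing $1$. The subring $O=\{r:rL\subset L\}$ is open, because $L$ is compact and open. It lies in $L$, so it is compact.

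Write $O=\prod O_i$ with $(O_i,\mathfrak m_i)$ local. Let $e_i$ be the corresponding idempotents, and put $R_i=e_iR$. The finite sums $e_\Sigma=\sum_{i\in\Sigma}e_i$ converge to $1$. So every $r\in R$ satisfies $(1-e_\Sigma)r\in O$ for some finite $\Sigma$. Thus $R$ is the union of the open subrings $R_\Sigma=e_\Sigma R\times(1-e_\Sigma)O$, which means that $R=\prod'(R_i,O_i)$. Lemma 7.1 applies to each $R_i$.

*Step 3: the subrings $O_i$.* By Theorem B, the compact space $\mathbb P^1(R)$ is the directed union of the open subspaces $\mathbb P^1(R_\Sigma)$. It therefore equals one of them. So $\mathbb P^1(O_i)=\mathbb P^1(R_i)$ for all $i$ outside a finite set $\Sigma$.

Let $i\notin\Sigma$ with $R_i\ne O_i$. Since $O_i$ is local, every $z\in R_i\setminus O_i$ is the inverse of an element of $\mathfrak m_i$. Hence all idempotents of $R_i$ lie in $O_i$, and are trivial. Also $R_i$ has a topologically nilpotent unit, so it is not compact. By Lemma 7.1, $R_i$ is a non-archimedean local field. Its compact subring $O_i$ lies in the ring of integers, and every $z\notin O_i$ has $|z|>1$. So $O_i$ is the ring of integers.

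Finally, decompose the finitely many $R_i$ with $i\in\Sigma$ by Lemma 7.1. Collect all compact factors, including those with $R_i=O_i$, into $P$. This gives the stated form. ∎

*Proof of Corollary F.* Since $R$ is not compact, Theorem E gives a continuous projection $R\to F$ onto a local field.

The ring $S=F[\varepsilon]/(\varepsilon^2)$ is locally compact, local, and has open unit group. It satisfies (F6) by locality and C(3). Its maximal ideal $\varepsilon F$ is not compact, so $\mathbb P^1(S)$ is not compact by (P4). This proves the first assertion.

For the second, suppose first that $X$ is proper. Theorems D and C(1) show that $X(S)$ is compact whenever $\mathbb P^1(S)$ is.

Conversely, every finite extension $F'/F$ is an allowed ring $S$, so all the spaces $X(F')$ are compact. Lorscheid's theorem [L] states that a variety over a subfield of a local field $F$ is complete if and only if its points over every finite extension of $F$ form a compact set. Applying it to the reduced irreducible components of $X$ shows that $X$ is proper. ∎
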